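\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Kcr}{K^{\mathrm{cr}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Universality of the multicritical kernel in the chiral two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

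\begin{abstract}
Delvaux, Geudens and Zhang found a hard edge kernel, built from a $4\times4$ Riemann-Hilbert problem, in the chiral two-matrix model with one linear and one quadratic potential. We prove that this kernel is universal. For arbitrary polynomial potentials, it is the scaling limit at the origin whenever the limiting density of squared singular values blows up with exponent $-1/4$. We assume no convexity, and nothing about the number of cuts or about other singular points. The triple scaling limit extends to the same generality. The proof combines a rigidity estimate for non-intersecting Bessel paths with a monotone comparison between models of different sizes.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Akemann, Damgaard, Osborn and Splittorff \cite{ADOS} introduced the probability measure
\[
\frac1Z\exp\left(-n\Tr\left(V(\Phi_1^*\Phi_1)+W(\Phi_2^*\Phi_2)-\tau(\Phi_1^*\Phi_2+\Phi_2^*\Phi_1)\right)\right)d\Phi_1\,d\Phi_2
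\]
on pairs of complex $n\times(n+\nu)$ matrices. The potentials $V,W$ are nonconstant real polynomials with positive leading coefficients, and $\tau>0$. Replacing $W(y)$ by $W(y/\tau^2)$, we take $\tau=1$. We assume $\deg W\ge2$, since otherwise $\Phi_1$ follows a one-matrix model.

The squared singular values of the two matrices have joint density proportional to
\begin{equation}\label{jpdf}
\Delta(x)\Delta(y)\det[w_n(x_i,y_j)],\qquad w_n(x,y)=(xy)^{\nu/2}I_\nu(2n\sqrt{xy})e^{-n(V(x)+W(y))},
\end{equation}
where $\Delta$ is the Vandermonde determinant. We use \eqref{jpdf} to define the model for every real $\nu>-1$. If $P_k,Q_k$ are the biorthonormal polynomials for $w_n$, then the $x_i$ form a determinantal process with kernel
\[
K_n(u,v)=\sum_{k=0}^{n-1}P_k(u)\int_0^\infty w_n(v,y)Q_k(y)\,dy .
\]
We put the polynomial in the first variable, as in the Riemann-Hilbert formula of \cite{DGZ}.

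Delvaux, Geudens and Zhang \cite{DGZ} analyzed this kernel for quadratic $W$. For $V(x)=x$ they found one point of the phase diagram where the limiting density behaves like $x^{-1/4}$. There they obtained a new kernel $\Kcr$ as a triple scaling limit, with $n\equiv0\bmod 3$. It is the chiral counterpart of the kernel of Duits and Geudens \cite{DG}. The latter is expected to be universal in the two-matrix model, see \cite[Section 1.4.1]{LW}, where work on the case of one Gaussian potential is announced. The macroscopic picture in that case is in \cite{CKLW}. The steepest descent analysis of \cite{DGZ,DKM} rests on a vector equilibrium problem that is specific to one degree of $W$.

In this paper we prove that the exponent $-1/4$ alone implies convergence to $\Kcr$, for all $V$ and $W$. We show that any two such models have the same scaling limit, and use the theorem of \cite{DGZ} to identify it. Other critical exponents are not treated.

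Several ideas come from earlier work. The variational description of the limit is due to Guionnet and Zeitouni \cite{GZ,Gui}. The expression of the mixed resolvent through the spectral curve is due to Eynard, see \cite{Ey,EO}. Conditioning on distant particles goes back to Bourgade, Erd\H os and Yau \cite{BEY}. Monotone comparison of non-intersecting paths \cite{CH} was combined with rigidity to prove universality for lozenge tilings in \cite{AH,HYZ}. The main new points here are an estimate of the logarithm of the partition function with error $o(n^{2/3})$, valid whatever the other singular points are, and a comparison that can be iterated over scales.

\section{Statement of results}

\subsection{Limiting densities and spectral curve}

Put $\cV(x)=V(x^2)/2$ and $\cW(y)=W(y^2)/2$. The associated non-chiral model is
\begin{equation}\label{herm}
\frac1Z e^{-n\Tr(\cV(M_0)+\cW(M_1)-M_0M_1)}dM_0\,dM_1
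\end{equation}
on pairs of Hermitian $n\times n$ matrices. The spectral measures of $M_0$ and $M_1$ converge to even, compactly supported measures $\mu_0,\mu_1$ with continuous densities $\rho_0,\rho_1$. For non-real $x,y$ let
\[
G_j(x)=\int\frac{d\mu_j(s)}{x-s},\qquad Y(x)=\cV'(x)-G_0(x),\qquad X(y)=\cW'(y)-G_1(y),
\]
and, with $\tr=\frac1n\Tr$,
\[
F(x,y)=1-\lim_{n\to\infty}\E\tr (x-M_0)^{-1}(y-M_1)^{-1}.
\]
Then
\begin{equation}\label{E}
E(x,y)=(y-Y(x))\,(x-X(y))\,F(x,y)
\end{equation}
is a polynomial, whose zero set is the spectral curve. These facts are justified in Section \ref{sec:curve}.

\begin{definition}
The pair $(V,W)$ is \emph{multicritical} if $\rho_0(x)\sim c|x|^{1/2}$ as $x\to0$, for some $c>0$.
\end{definition}

Equivalently, $\rho_0(\sqrt x)/\sqrt x\sim cx^{-1/4}$. The function on the left is then the limiting density of the squared singular values of $\Phi_1$, by Proposition \ref{prop:rigid}.

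\subsection{Universality at a multicritical point}

Let $\Kcr(u,v;\mathsf s,\mathsf t,\nu)$ be the kernel defined in \cite[Section 2.7]{DGZ} from the Riemann-Hilbert problem of \cite{Del}. We use two of its properties, both from \cite{DGZ}. It is continuous in $u,v>0$ and $\mathsf s,\mathsf t\in\R$. Moreover, if $V(x)=x$, $W(y)=y^2/2+\alpha y$ and the coupling is $\tau$, with
\begin{equation}\label{DGZscaling}
\alpha=-1+2a_1n^{-1/3}-a_2n^{-2/3},\qquad \tau=1+a_1n^{-1/3}+2a_2n^{-2/3},
\end{equation}
then \cite[Theorem 2.8]{DGZ} states that
\begin{equation}\label{DGZ}
n^{-4/3}K_n(un^{-4/3},vn^{-4/3})\to(v/u)^{\nu/2}\Kcr\left(u,v;\tfrac12(a_1^2-5a_2),2a_1,\nu\right)
\end{equation}
locally uniformly, as $n\to\infty$ along multiples of $3$.

\begin{theorem}[Universality]\label{thm:main}
Let $(V,W)$ be any multicritical pair, let $\nu>-1$, and put $\gamma_n=(\sqrt2\,\pi cn)^{4/3}$. Then
\[
\lim_{n\to\infty}\frac1{\gamma_n}K_n\left(\frac u{\gamma_n},\frac v{\gamma_n}\right)=\frac{v^{\nu/2}}{u^{\nu/2}}\Kcr(u,v;0,0,\nu),
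\]
uniformly for $u,v$ in compact subsets of $(0,\infty)$.
\end{theorem}

\subsection{The triple scaling limit}

For varying potentials, the parameters of the kernel are read off from the spectral curve. Neighborhoods and limits of potentials always refer to their coefficients, with the degrees fixed.

\begin{proposition}\label{prop:normal}
For all pairs in a neighborhood of a multicritical pair, $E$ equals
\begin{equation}\label{normal}
(x-A(y))^2+h(y)^2(y^4+2\sigma y^2+\beta)
\end{equation}
times a nonvanishing analytic function, in a fixed neighborhood of $(0,0)$. Here $A$ is odd, $h$ is even, both are real analytic, $h(0)>0$, and $0\le\beta\le\sigma^2$. These data depend continuously on the potentials. At the multicritical pair, $A'(0)=\sigma=0$ and $h(0)=1/(2\pi^2c^2)$.
\end{proposition}

\begin{theorem}[Triple scaling limit]\label{thm:triple}
Let $\nu>-1$ and let $(V_n,W_n)$ converge to a multicritical pair. Let $A_n,h_n,\sigma_n$ be the data \eqref{normal} of $(V_n,W_n)$, and let $\kappa=\lim h_n(0)$. Suppose that
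\[
(n/\kappa^2)^{1/3}A_n'(0)\to\mathsf t,\qquad(\kappa n)^{2/3}\sigma_n\to\mathsf s-\mathsf t^2/4
\]
with $\mathsf s,\mathsf t\in\R$. Put $\gamma_n=(n^2/\kappa)^{2/3}$. Then the kernel for $(V_n,W_n)$ satisfies
\[
\lim_{n\to\infty}\frac1{\gamma_n}K_n\left(\frac u{\gamma_n},\frac v{\gamma_n}\right)=\frac{v^{\nu/2}}{u^{\nu/2}}\Kcr(u,v;\mathsf s,\mathsf t,\nu),
\]
uniformly for $u,v$ in compact subsets of $(0,\infty)$.
\end{theorem}

Theorem \ref{thm:main} is the case of a constant sequence. The scaling \eqref{DGZscaling} is another special case, see Section \ref{sec:linear}, and the condition $n\equiv0\bmod3$ is no longer needed.

\subsection{Organization of the paper}

Section \ref{sec:curve} relates the spectral curve to the limiting flow from $\mu_0$ to $\mu_1$ and proves Proposition \ref{prop:normal}. Section \ref{sec:rigid} realizes the model by non-intersecting paths and determines their counting function up to $n^{0.31}$. A change of order $n^{-2/3}$ in $\sigma$ moves that function by about $n^{1/3}$, which is larger. Section \ref{sec:compare} uses this to order two models stochastically. Section \ref{sec:proof} iterates the comparison and proves Theorem \ref{thm:triple}.

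\section{The spectral curve and the limiting flow}\label{sec:curve}

Our statements are invariant under $(\cV(x),\cW(y))\mapsto(\cV(\lambda x),\cW(y/\lambda))$. We may therefore assume $\cV(x),\cW(x)\ge2x^2-C$. Constants are locally uniform in the potentials.

\subsection{The variational problem}

In \eqref{herm}, take the eigenvalue of largest modulus $r\ge1$ among all $2n$ eigenvalues, and move it to $s\in[-1,1]$. This changes the logarithm of the Harish-Chandra--Itzykson--Zuber integral by at most $nr(r+1)$. Since $\int_{-1}^1\prod_j(s-x_j)^2ds\ge e^{-Cn}$, the density of $r$ is at most $e^{-n(r^2-r-2\log r-C)}$. So both norms are bounded, up to exponentially small tails.

A \emph{flow} is a weakly continuous family of probability measures $\rho(z,t)dz$, $0\le t\le1$, supported in a compact set, together with a velocity $u$ such that $\partial_t\rho+\partial_z(\rho u)=0$. With $\Sigma(\mu)=\iint\log|x-y|\,d\mu\,d\mu$, the energy of a flow with endpoints $\mu_0,\mu_1$ is
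\[
\cE=\int\Big(\cV-\frac{x^2}2\Big)d\mu_0+\int\Big(\cW-\frac{y^2}2\Big)d\mu_1-\frac{\Sigma(\mu_0)+\Sigma(\mu_1)}2+\iint\Big(\frac{\rho u^2}2+\frac{\pi^2\rho^3}6\Big)dz\,dt .
\]
It is strictly convex in $(\rho,\rho u)$. Let $M_t$ be $(1-t)M_0+tM_1$ plus an independent Hermitian Brownian bridge whose entries have variance $t(1-t)/n$. We quote the following from \cite{GZ} and \cite[Theorem 1.1 and Section 2]{Gui}. The norm bound above takes the place of the quartic growth assumed there.

The energy has a unique minimizer $(\rho,u)$, with value $\cE_*$. The spectral measure of $M_t$ converges in probability to $\rho(z,t)dz$. For $0<t<1$ this limit is a free convolution with the semicircle law of variance $t(1-t)$, so that $\rho$ is continuous, and (see also \cite{Biane})
\begin{equation}\label{biane}
|\partial_z(\rho^3)|\le C\Lambda_t,\qquad|u|\le C\Lambda_t^{1/4},\qquad\Lambda_t=(t(1-t))^{-2}.
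\end{equation}
By uniqueness $\rho$ is even in $z$, and $\mu_0,\mu_1$ depend continuously on the potentials.

\subsection{Zeros of the mixed resolvent}

Let $z\in\R$ and $0<t<1$. A \emph{liquid point over} $(z,t)$ is a zero $(x,y)$ of $F$ with $\Im x<0<\Im y$ and $(1-t)x+ty=z$.

\begin{proposition}\label{prop:F}
\begin{itemize}
\item[(a)] $F$ exists and $E$ is a real polynomial. Both depend continuously on the potentials. The zeros of $F$ form a bounded set.
\item[(b)] $F(x,y)\ne0$ if $\Im x\,\Im y>0$.
\item[(c)] There is a liquid point over $(z,t)$ if and only if $\rho(z,t)>0$. It is then unique, and $\Im(y-x)=\pi\rho(z,t)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $0<t\le1$. Integration by parts in $M_0$, with $M_t$ fixed, gives the loop equation
\[
\tr\Big[\Big(\cV'(M_0)-M_0+\frac{M_0-M_t}t\Big)M_0^kM_t^l\Big]-\sum_{i+j=k-1}\tr M_0^i\,\tr M_0^jM_t^l\to0\quad\text{in }L^2 .
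\]
By induction on $l$, every $\tr M_0^kM_t^l$ converges to a polynomial in the moments of $\mu_0$ and the coefficients of $\cV$. These traces are the moments of a probability measure on $\R^2$, formed by the squared overlaps of the eigenvectors. So this measure has a deterministic limit $\pi_{0,t}$. In the same way we get $\pi_{t,1}$. Put
\[
F^n_{s,t}(x,y)=1-(t-s)\tr(x-M_s)^{-1}(y-M_t)^{-1}.
\]
If $s=0$ or $t=1$, it has a deterministic limit $F_{s,t}$, and $F=F_{0,1}$. Summing the loop equations gives
\begin{equation}\label{loop}
(y-Y(x))F(x,y)=y-\cV'(x)+\int\frac{\cV'(x)-\cV'(s)}{x-s}\,\frac{d\pi_{0,1}(s,s')}{y-s'} .
\end{equation}
This is a polynomial in $x$. Likewise $(x-X(y))F$ is a polynomial in $y$. Hence $E$ is a polynomial. Its leading terms in $y$ and in $x$ are those of $-y\cW'(y)$ and $-x\cV'(x)$. So the roots $Y(x)$ and $X(y)$ are bounded on bounded sets. By \eqref{E}, $F\to1$ uniformly if one variable tends to infinity and the other stays bounded. It is also close to $1$ if both are large.

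(b) Let $r<s<t$ and $(t-r)z=(t-s)x+(s-r)y$, with $x,y,z$ non-real. We claim that
\begin{equation}\label{mult}
\E F^n_{r,t}(x,y)=\E\,F^n_{r,s}(x,z)F^n_{s,t}(z,y).
\end{equation}
Write $R_x,R_z,R_y$ for the three resolvents. Gaussian integration by parts in $M_s$ gives
\[
\E\tr\Big[\Big(\frac{M_s-M_r}{s-r}+\frac{M_s-M_t}{t-s}\Big)R_xR_zR_y\Big]=\E\,\tr(R_xR_z)\tr(R_zR_y).
\]
Given $M_s$, the matrices $R_x$ and $R_y$ are independent, and their conditional means commute with $M_s$ by unitary invariance. So $M_s$ may be moved next to $R_z$. Using $M_rR_x=xR_x-1$ and its analogues, we obtain \eqref{mult}.

If $x,y$ lie in the same half-plane, divide the segment between them into small steps. For each step $|F^n_{s,s'}-1|\le1/2$. Repeated use of \eqref{mult} with $r=0$ then shows that $F_{0,t}(x,y)\ne0$. By symmetry the same holds for $F_{t,1}$.

(c) Fix $t$, and write $\rho$ and $G$ for the density and Stieltjes transform at time $t$. Let $m(s)$ be the conditional mean of the first coordinate under $\pi_{0,t}$, given that the second equals $s$. Let $g(s,y)$ be the Stieltjes transform of the conditional law of the second coordinate under $\pi_{t,1}$, given that the first equals $s$. Then $g(s,y)\ne0$ for non-real $y$.

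The matrix $m_n=\E[M_0\mid M_t]$ is the gradient of a convex unitarily invariant function of $M_t$, namely a logarithmic Laplace transform. So it commutes with $M_t$, and its eigenvalues are ordered like those of $M_t$. Every limit of their joint empirical measure lies on a monotone set and has an atomless marginal. Hence it lies on a graph, and the moments identify this as the graph of $m$. Approximating $m$ by polynomials, we may therefore replace $M_0$ by $m(M_t)$ in the limit of $\E\tr M_0R_zR_y=\E\tr m_nR_zR_y$. Integration by parts in $M_t$ against $R_zR_y$ now gives the second of the identities
\begin{align*}
F_{t,1}(z,y)&=1-(1-t)\int\frac{g(s,y)\rho(s)}{z-s}ds,\\
tG(z)F_{t,1}(z,y)&=\int\frac{(ty+(1-t)m(s)-s)\,g(s,y)\rho(s)}{z-s}ds .
\end{align*}
These are Cauchy transforms of $L^2$ functions with values in a Hilbert space of analytic functions of $y$. So for almost every real $z$ the boundary values exist locally uniformly in $y$, and similarly for $F_{0,t}$. If $\rho(z)>0$, comparing the jumps gives
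\[
F_{t,1}(z-i0,y)=g(z,y)(y-y_z),\qquad y_z=\frac{z-(1-t)m(z)}t-(1-t)G(z+i0).
\]
If $\rho(z)=0$, then $F_{t,1}(z-i0,y)=F_{t,1}(z+i0,y)$.

On the line $(1-t)x+ty=z$, identity \eqref{mult} gives $F(x,y)=F_{0,t}(x,z-i0)F_{t,1}(z-i0,y)$. By (a), neither factor vanishes identically. By the proof of (b) and Hurwitz's theorem, $F_{0,t}(x,z-i0)\ne0$ for $\Im x<0$. In the same way, if $\rho(z)=0$ then the second factor has no zero with $\Im y>0$. As $\Im y_z=\pi(1-t)\rho(z)$, this proves (c) for almost every $z$. The zeros are bounded and persist under small changes of $z$, and $\rho$ is continuous. So (c) holds for every $z$.
\end{proof}

It follows that $\rho$ is bounded. Moreover each $\rho(\cdot,t)$, $0\le t\le1$, is continuous and semialgebraic, with complexity bounded in terms of the degrees. For such functions, $\R$ splits into a bounded number of intervals on which the function and its derivative are smooth and monotone \cite{BCR}.

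\subsection{Proof of Proposition \ref{prop:normal}}

We begin with an elementary observation. If $\xi(y)=-i\kappa y^2$ with $\kappa>0$, then for $z>0$ and $0\le t\le1$ the equation
\begin{equation}\label{char}
(1-t)\xi(y)+ty=z
\end{equation}
has exactly one root with $0\le\arg y\le\pi/4$. This root is simple and $z\asymp(1-t)|y|^2+t|y|$. By scaling and Rouch\'e's theorem, it persists when $\xi$ is changed by a small relative error on an annulus around it. We call it the \emph{principal root}. For $0<t<1$ it satisfies $\Im\xi(y)<0<\Im y$.

Consider a multicritical pair. Then $Y(0)=0$ by symmetry, and $|Y(i\varepsilon)|\asymp\varepsilon^{1/2}$. Parametrize injectively, by a small disk, the local branch of $E=0$ that contains the graph of $Y$ over the upper half-plane. If $x$ and $y$ vanish to orders $p$ and $q$ at the center, then $p=2q$.

The curves $\Im x=0$ and $\Im y=0$ cut the disk into sectors. In each sector, the multiplicities of the branch in the three factors of \eqref{E} add up to the same number. The first multiplicity can change only across $\Im x=0$, and the second only across $\Im y=0$. Let $\mathcal X$ be the region where $\Im x>0$ and $y=Y(x)$. It has opening angle $\pi/p$. Let $\mathcal Y$ be the region, if there is one, where $\Im y<0$ and $x=X(y)$. It has angle $\pi/q$. A sector of liquid points has angle at most $\pi/p$.

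On both sides of $\mathcal X$ we have $\Im y=\pi\rho_0>0$. Across these sides the first factor stops vanishing, so both neighboring sectors are liquid. They are exchanged by the symmetry $(x,y)\mapsto(-\bar x,-\bar y)$. There are three possibilities for their far sides.
\begin{itemize}
\item Only $x$ is real there. By Proposition \ref{prop:F}(b) the next sector belongs to $\mathcal X$, so $p=1$.
\item Both $x$ and $y$ are real there. Then the branch is real and the far sides are its two real half-branches. So $3\pi/p=\pi$.
\item Only $y$ is real there. By Proposition \ref{prop:F}(b) both sectors border on $\mathcal Y$. So $2\pi\le3\pi/p+\pi/q=5\pi/p$.
\end{itemize}
Since $p$ is even, the last case holds and $(p,q)=(2,1)$. The branch is thus a graph $x=\xi(y)$, with $\xi=X$ in the lower half-disk. By symmetry $\xi(y)=A(y)-ih(y)y^2$, where $A$ is odd, $A'(0)=0$, $h$ is even and $h(0)>0$. From $Y(x)\sim e^{i\pi/4}\sqrt{x/h(0)}$ we get $h(0)=1/(2\pi^2c^2)$.

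Where $\Im x,\Im y>0$, only the first factor of \eqref{E} vanishes on this branch. So it is simple, as is its conjugate. On any other branch through the origin, only $F$ can vanish identically. By Proposition \ref{prop:F}(b), that branch or its conjugate would have liquid points arbitrarily near the origin. But principal roots and their mirror images already give a liquid point over every $(z,t)$ with small $z\ne0$. By Proposition \ref{prop:F}(c) there is no other branch.

For nearby potentials, Weierstrass preparation and $E(-x,-y)=E(x,y)$ now give \eqref{normal}. By continuity, $X(y)$ remains one of the two small roots. Since $X$ is analytic off $\R$, the quartic in \eqref{normal} has no simple non-real zero. This forces $0\le\beta\le\sigma^2$. \qed

\subsection{The flow near the origin}

Fix finitely many multicritical pairs, small neighborhoods of them, and a constant $C_0$. A model $(V,W,n)$ is \emph{admissible} if $(V,W)$ lies in one of these neighborhoods, $|A'(0)|\le C_0n^{-1/3}$, $|\sigma|\le C_0n^{-2/3}$, and $n$ is large. All estimates below are uniform over admissible models.

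Put $r_0=Cn^{-1/3}$ with $C$ large, and fix a small $\delta$. On the annulus $r_0\le|y|\le\delta$ let
\begin{equation}\label{xi}
\xi(y)=A(y)-ih(y)\sqrt{y^4+2\sigma y^2+\beta}=A(y)-ih(y)\left(y^2+\sigma+O(\sigma^2|y|^{-2})\right).
\end{equation}
This is $-ih(0)y^2$ up to a small relative error. By continuity in the potentials and analytic continuation from $|y|\asymp\delta$, three facts carry over from the multicritical pair. We have $X=\xi$ in the lower half-annulus. In the upper half-plane, $Y$ is the inverse of $\xi$ that is close to $e^{i\pi/4}\sqrt{x/h(0)}$. Principal roots in the annulus give liquid points $(\xi(y),y)$.

\begin{lemma}\label{lem:flow}
Let $H(z,t)=\int_0^z\rho(s,t)ds$. For an admissible model,
\begin{equation}\label{rhobound}
\rho(z,t)\le C(n^{-1/3}+|z|^{1/2}).
\end{equation}
If the principal root $y$ of \eqref{char} lies in the annulus, then $\pi\rho(z,t)=\Im(y-\xi(y))$ and
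\begin{equation}\label{height}
\pi H(z,t)=-\Im\int_{r_0}^y\xi(s)\,ds+\Re\xi(y)\,\Im y+O(1/n).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\rho$ is Proposition \ref{prop:F}(c). It shows that $\pi H$ and the main term of \eqref{height} have the same $z$-derivative. Let $z_0(t)\asymp r_0(r_0+t)$ be the value of $z$ where $|y|=r_0$. It suffices to prove
\begin{equation}\label{inner}
(r_0+t)\rho(z,t)\le Cr_0^2\qquad\text{for }|z|\le z_0(t).
\end{equation}
At a liquid point the left side is comparable to $\Im(r_0y-x)$, which is harmonic on the curve. By the maximum principle, we only need to bound this function at the boundary of the region. For $z=\pm z_0(t)$ the bound is clear.

Suppose that $t\to0$ and that the liquid points converge to $(x,y)$ with $\Im y>0$. Then $x$ is real and \eqref{loop} vanishes at $(x,y)$. For $\Im x>0$, the only possible zero of \eqref{loop} with $\Im y>0$ is $Y(x)$. So $y=Y(x+i0)$ by Hurwitz's theorem. Since $|x|\le Cr_0^2$, formula \eqref{normal} gives $|y|\le Cr_0$. As $t\to1$ we find in the same way that $x$ is real or $|x|=|X(y-i0)|\le Cr_0^2$. This proves \eqref{inner}.
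\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Non-intersecting Bessel paths}

From now on $N=2n$, and $x_j,y_j$ denote the singular values in increasing order. Let $L=-\partial_z^2+(\nu^2-\frac14)z^{-2}$ be the Bessel operator on $L^2(0,\infty)$ for which $e^{-tL/2N}$ has kernel
\[
\frac Nt\sqrt{xy}\,I_\nu(Nxy/t)\,e^{-N(x^2+y^2)/2t}.
\]
Up to conjugation this is the transition density of a Bessel process, reflected at $0$ if $\nu<0$. Let $\mathbf L=\sum_jL_j$ act on antisymmetric functions of $n$ variables, with norms taken over the ordered chamber. Put
\[
\Psi_V(x)=\Delta(x^2)\prod_jx_j^{\nu+1/2}e^{-N(\cV(x_j)-x_j^2/2)},
\]
and define $\Psi_W$ similarly. By the Karlin--McGregor formula, \eqref{jpdf} is the law of the squared endpoints of non-intersecting Bessel paths $z_1(t)<\dots<z_n(t)$, $0\le t\le1$, with partition function
\[
Z=\langle\Psi_W,e^{-\mathbf L/2N}\Psi_V\rangle .
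\]
Let $\cN(z,t)$ be the number of $j$ with $z_j(t)\le z$. Fix a sufficiently small absolute constant $b>0$. In $n^{Cb}$, the constant $C$ is absolute.

\begin{proposition}\label{prop:rigid}
In an admissible model the following holds with probability at least $1-n^{-2}$. We have
\[
|\cN(z,t)-NH(z,t)|\le n^{0.31}
\]
for all $z\ge0$ if $t\in\{0,1\}$, and for all $(z,t)$ with $n^{-4b}\le H(z,t)\le n^{-b}$.
\end{proposition}

We will prove matching lower and upper bounds whose main term is
\[
\Gamma=-2n^2\cE_*+n\log\pi+n\nu\int\log|x|\,d(\mu_0+\mu_1).
\]

\subsection{Lower bound for the partition function}

\begin{lemma}\label{lem:lower}
We have $\log Z\ge\Gamma-n^{0.6}$.
\end{lemma}

\begin{proof}
\emph{Smoothing the flow.} Let $\eta=n^{-12/17}$. Translate the right half of the minimizing flow by $a$ and the left half by $-a$, adding the two where they overlap. Call the resulting energy $\cE(a)$. For $\eta\le a\le2\eta$,
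\[
\cE(a)+\cE(-a)-2\cE_*\le C\eta^2\log n .
\]
Indeed, the overlap costs $O(\eta/n)$ by \eqref{rhobound}, and the potential terms are smooth in $a$. The interaction of the two halves at an endpoint is the logarithmic potential, at $-2a$, of the convolution square of $\rho_j1_{(0,\infty)}$. This convolution is Lipschitz because $\rho_j$ has bounded variation.

As $\cE(-a)\ge\cE_*$, we get $\cE(a)\le\cE_*+C\eta^2\log n$. Average these flows over $a\in[\eta,2\eta]$ with density $\varphi(a)=\eta^{-1}\varphi_0(a/\eta)^2$, where $\varphi_0$ is a fixed smooth bump. By convexity, the resulting flow $(\tilde\rho,\tilde u)$ has energy $\tilde\cE\le\cE_*+C\eta^2\log n$.

We have $\partial_z\tilde\rho(z)=\int\varphi'(a)(f(z-a)^2-\tilde\rho(z))\,da$ for $z>0$, where $f=\sqrt\rho\,1_{(0,\infty)}$. The Cauchy--Schwarz inequality gives $(\partial_z\tilde\rho)^2/\tilde\rho\le C\eta^{-2}(\osc_{[z-2\eta,z-\eta]}f)^2$. The function $f$ has bounded variation, and this oscillation is at most $C(\Lambda_t\eta)^{1/6}$ by \eqref{biane} and \eqref{rhobound}. Hence
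\begin{equation}\label{fisher}
\iint\frac{(\partial_z\tilde\rho)^2}{\tilde\rho}+\iint\frac{\tilde\rho}{z^2}\le C\eta^{-5/6}=Cn^{10/17},
\end{equation}
where \eqref{rhobound} was used for the second term. Note that also $n^2\eta^2=n^{10/17}$.

\emph{A trial state.} We use orbitals familiar from density functional theory \cite{MY}. Put $\theta(z,t)=4\pi\int_0^z\tilde\rho$. Let $T_t$ be the modulus of the Slater determinant of the orthonormal functions $\sqrt{2\tilde\rho}\,e^{ik\theta}$, $k=-\frac{n-1}2,\dots,\frac{n-1}2$. Under $T_t^2$ the angles $\theta(z_j,t)$ form the circular unitary ensemble, and $T_t^2$ is transported by the vector field $\mathbf u=(\tilde u(z_j,t))_j$. Moreover
\begin{equation}\label{kinetic}
\|\nabla T_t\|^2\le\frac{\pi^2}3N^3\int_0^\infty\tilde\rho^3+\frac n2\int_0^\infty\frac{(\partial_z\tilde\rho)^2}{\tilde\rho}.
\end{equation}
Let $g_t=e^{-t\mathbf L/2N}\Psi_V$ and $D=T\nabla\log g-\nabla T$. Then
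\[
\frac d{dt}\int T^2\log\frac gT=\frac{\|D\|^2-\langle T,\mathbf LT\rangle}{2N}+\langle T\mathbf u,D\rangle\ge-\frac{\langle T,\mathbf LT\rangle}{2N}-\frac N2\|T\mathbf u\|^2 .
\]
There are no boundary terms, since $T=O(\Delta)$, $T$ has compact support away from $z=0$, and $g/\Delta$ is smooth and positive there. Jensen's inequality at $t=1$, together with \eqref{fisher} and \eqref{kinetic}, gives
\begin{equation}\label{jensen}
\log Z\ge\int T_0^2\log\frac{\Psi_V}{T_0}+\int T_1^2\log\frac{\Psi_W}{T_1}-2n^2\iint_{\R\times[0,1]}\Big(\frac{\tilde\rho\tilde u^2}2+\frac{\pi^2\tilde\rho^3}6\Big)-Cn^{10/17}.
\end{equation}

\emph{The endpoint terms.} At $t=0$ put $k(\theta,\theta')=\log|z^2-z'^2|-\log|e^{i\theta}-e^{i\theta'}|$, extended to the diagonal by continuity. Then
\[
\log\frac{\Psi_V}{T_0}=\frac12\sum_{i,j}k(\theta_i,\theta_j)+\frac n2\log\pi+\sum_j\left(\nu\log z_j-N(\cV(z_j)-z_j^2/2)\right).
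\]
The expectation of the double sum is
\[
2n^2\Sigma(\tilde\mu_0)-\iint\left(k(\theta,\theta')-k(\theta,\theta)\right)|D_n(\theta-\theta')|^2d\theta\,d\theta',
\]
where the Dirichlet kernel satisfies $|D_n(s)|\le C\min(n,1/|s|)$ for $|s|\le\pi$.

Fix $\theta'-\theta=s$ modulo $2\pi$. The pairs that wrap around the circle have measure $|s|$, and for them the difference in the integrand is at most $C\log(n/|s|)$. For the other pairs it is at most
\[
C\log(n/|s|)\min\left(1,\frac{\osc_{[z,z']}\tilde\rho}{\tilde\rho(z)}\right)+|\log z'-\log z|+Cs^2 .
\]
We have $\int\osc\tilde\rho\,d\theta\le C|s|$, $\int d\theta/\tilde\rho\le C$ and $\int|\log z'-\log z|\,d\theta\le C|s|\log n$. By Cauchy--Schwarz the integral over $\theta$ is at most $C|s|^{1/2}\log(n/|s|)$. So the double integral is at most $Cn^{1/2}\log n$.

Replacing $\tilde\mu_0$ by $\mu_0$ in the term with $\nu$ costs $O(n\eta\log n)$. The same applies at $t=1$. Thus \eqref{jensen} gives $\log Z\ge\Gamma-Cn^{10/17}\log n$.
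\end{proof}

\subsection{Two auxiliary inequalities}

Let $U_j(x)=\int\log|x-s|\,d\mu_j(s)$, which is Lipschitz. Let $\psi(x)=(|x|-R_0)_+$, where $R_0$ is a large constant.

\begin{lemma}\label{lem:szego}
Let $\chi$ be nonincreasing and $O(n)$-Lipschitz, equal to $1$ on $[0,1/n]$ and to $0$ beyond $R_0$. For $j=0,1$ and real $\lambda$,
\begin{multline*}
\log\Big\|\Delta(x^2)\prod_ix_i^{\nu+1/2}e^{(-NU_j-N\psi+\lambda\chi)(x_i)}\Big\|\\
\le\frac n2\log\pi-n^2\Sigma(\mu_j)+n\nu\int\log|x|\,d\mu_j+\lambda N\int_0^\infty\chi\,d\mu_j+C(1+\lambda^2)\log n .
\end{multline*}
\end{lemma}

\begin{proof}
For real $f\in H^{1/2}$ on the unit circle, the $n\times n$ Toeplitz determinant of $e^f$ is at most $\exp(n\hat f_0+\sum_{k\ge1}k|\hat f_k|^2)$, see \cite{Joh} or \cite[Chapter 6]{Simon}. Let $\hat\mu$ be the image of $\mu_j$ under $s=x^2$, with logarithmic potential $\hat U$. Then $\hat U(x^2)=2U_j(x)$ and $\Sigma(\hat\mu)=2\Sigma(\mu_j)$. Map $\R$ to the circle by a M\"obius transformation, and take for $f$ a function $g$ minus $2n$ times the potential of the image of $\hat\mu$. The Jacobians cancel and we get
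\[
\frac1{n!}\int_{\R^n}\Delta(s)^2\prod_ie^{-2n\hat U(s_i)+g(s_i)}ds\le(2\pi)^n\exp\Big(-n^2\Sigma(\hat\mu)+n\int g\,d\hat\mu+C[g]_{H^{1/2}}^2\Big).
\]
Choose $g(s)=\nu\log(\min(|s|,R_0^2)+\varepsilon)+2\lambda\chi(\sqrt{|s|})$, where $\varepsilon$ is a large negative power of $n$. Then $[g]^2_{H^{1/2}}\le C(1+\lambda^2)\log n$. This proves the lemma for $\nu\ge0$.

For $\nu<0$ we must justify the insertion of $\varepsilon$. For $s\ge n\varepsilon$ it changes the weight by a factor at most $1+1/n$. On $[0,n^{-2}]$ the other factors of the weight are constant up to a bounded factor, and $\sup|P|^2\le n^4\int|P|^2$ for polynomials of degree less than $n$. So $[0,n\varepsilon]$ adds at most a fraction $1/n$ to the squared weighted norm of $P$. The Gram determinant therefore increases at most by a bounded factor.
\end{proof}

We write $\Tr(\cdot)_-$ for the sum of the moduli of the negative eigenvalues.

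\begin{lemma}\label{lem:schr}
Let $r>0$ be in $L^3(\R)$, with $1/r$ $N$-Lipschitz and $r'$ of bounded variation. If $0\le Q\le CN^2r^2$, then
\[
\frac1{2N}\Tr(-\partial_z^2-\pi^2N^2r^2-Q)_-\le\frac{\pi^2}3N^2\int r^3+C'\Big(\int|r''|+\int\frac{r'^2}r+\int rQ\Big).
\]
\end{lemma}

\begin{proof}
Call the operator $\mathcal H$, and let $f_j$ be its orthonormal eigenfunctions with negative eigenvalues. Fix $z$ and put $l=1/(2Nr(z))$. On $[z-l,z+l]$ the potential is $O(l^{-2})$. So the solution $\mathcal H^{-1/2}\sin(l\mathcal H^{1/2})\delta_z$ of the wave equation is supported in this interval and is $O(1)$. Since $\sinh(lk)/k\ge l$, it follows that
\begin{equation}\label{weyl}
\sum_j|f_j(z)|^2\le CNr(z).
\end{equation}
Put $w=r^{-1/2}$, $d\theta=r\,dz$ and $f_j=w\,g_j(\theta)$. Then
\[
\langle f_j,\mathcal Hf_j\rangle=\langle g_j,\mathcal Ag_j\rangle_{L^2(d\theta)}-\int\Big(\frac{w''}w+Q\Big)|f_j|^2,\qquad\mathcal A=-\partial_\theta^2-\pi^2N^2 .
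\]
The functions $g_j/r$ are orthonormal in $L^2(\R,d\theta)$. Hence the first terms add up to at least $-\Tr(r\mathcal A_-r)=-\frac23\pi^2N^3\int r^3dz$. The remaining terms are bounded by means of \eqref{weyl}.
\end{proof}

We apply this at a fixed time $t$. Define $r\ge\rho$ by
\[
\frac1{r(z)}=\min\Big(n^{1/3}+N|z|,\ \inf_{z'}\Big(\frac1{\rho(z')}+N|z-z'|\Big)\Big).
\]
This function is semialgebraic of bounded complexity, and it satisfies \eqref{rhobound}. The set $\{r>\rho\}$ consists of boundedly many intervals on which $1/r$ has slope $\pm N$. If $\rho(z')>C(\Lambda_t/N)^{1/4}$, then $|(1/\rho)'|<N$ near $z'$ by \eqref{biane}, so $z'$ cannot realize the infimum for $z\ne z'$. Therefore $r\le C(\Lambda_t/N)^{1/4}$ on $\{r>\rho\}$, and $|r'|\le C\min(Nr^2,\Lambda_tr^{-2})$ everywhere. By piecewise monotonicity,
\begin{equation}\label{rerror}
N^2\int(r^3-\rho^3)+\int|r''|+\int\frac{r'^2}r\le C\min\left(n,\sqrt{n\Lambda_t}\right).
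\end{equation}
The integral of the right side over $t$ is $O(n^{1/2}\log n)$.

To pass to $L$, localize with a smooth quadratic partition of unity at scale $a=n^{-2/3}$. On $[0,2a]$ we have $N^2\rho^2\le Ca^{-2}$, so by scaling this part contributes $O(a^{-2})$ to $\Tr(\cdot)_-$. On $[a,\infty)$ the Bessel potential and the localization error are bounded by $Q=C/(z^2+a^2)$, and $\int rQ\le Cn^{1/3}$. For $z<0$ we are free to continue $1/r$ with slope $-N$, at a cost $O(n^{1/3})$. Thus
\begin{equation}\label{trace}
\int_0^1\frac1{2N}\Tr(L-\pi^2N^2\rho^2)_-\,dt\le\frac{\pi^2}3N^2\iint_{z>0}\rho^3+Cn^{1/2}\log n .
\end{equation}

\subsection{Proof of Proposition \ref{prop:rigid}}

\emph{A dual function.} Put $\phi_0=\cV-x^2/2-U_0$, $\phi_1=\cW-y^2/2-U_1$, and
\[
\ell=\int\phi_0\,d\mu_0+\int\phi_1\,d\mu_1+\frac12\iint(u^2+\pi^2\rho^2)\rho=\cE_*-\frac{\Sigma(\mu_0)+\Sigma(\mu_1)}2+\frac{\pi^2}3\iint\rho^3 .
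\]
Mix the minimizer with a small multiple of a bump that moves along a Lipschitz path $\gamma$. Taking the first variation and then shrinking the bump, we find
\begin{equation}\label{path}
\phi_0(\gamma(0))+\phi_1(\gamma(1))+\frac12\int_0^1\left(\dot\gamma^2+\pi^2\rho(\gamma,t)^2\right)dt\ge\ell .
\end{equation}
For large $R_0$ this remains true with $\phi_j-\psi$ in place of $\phi_j$, because the $\phi_j$ grow at least quadratically.

Take bounded Lipschitz functions $p_k$ of compact support that decrease to $\pi^2\rho^2/2$ on $\R\times(0,1)$. With $C$ a large constant, put
\[
S(z,t)=\inf_{\gamma(t)=z}\Big[\min(C,\phi_0-\psi)(\gamma(0))+\int_0^t\Big(\frac{\dot\gamma^2}2+p_k(\gamma,s)\Big)ds\Big].
\]
This function is bounded and Lipschitz. By \eqref{path},
\[
\partial_tS+\tfrac12(\partial_zS)^2\le p_k,\qquad S(\cdot,0)\le\phi_0-\psi,\qquad S(\cdot,1)\ge\ell-\phi_1+\psi .
\]
Testing the continuity equation against $S$ and using the definition of $\ell$ gives
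\begin{equation}\label{slack}
\iint\rho\,(\partial_zS-u)^2\le\iint(2p_k-\pi^2\rho^2)\rho\to0\qquad(k\to\infty).
\end{equation}

\emph{The observable.} Fix $t_*$, a level $H_*$ with $\frac12n^{-4b}\le H_*\le2n^{-b}$, and $\lambda=\pm n^{0.3}$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$, with $\chi_0-\frac12$ odd. For $t\ge t_*$ and $z>0$ put
\[
\chi(z,t)=\chi_0\Big(\frac{H(z,t)-H_*}{w(t)}\Big),\qquad w(t)=n^{-0.695}+\tfrac14H_*(t-t_*).
\]
Then $\int_0^\infty\chi\rho\,dz=H_*$ for all such $t$. Let $\mathcal O=\sum_j\chi(z_j(t_*),t_*)$.

Let $g_t$ be the heat evolution of $\Psi_V$, multiplied by $e^{\lambda\mathcal O}$ at time $t_*$. Put $\tilde S=S-(\lambda/N)\chi1_{t\ge t_*}$ and $v_t=e^{N\sum_j\tilde S(z_j,t)}g_t$. Then $v_t$ is antisymmetric and continuous at $t_*$, and
\begin{equation}\label{growth}
\frac d{dt}\log\|v_t\|\le\frac1{2N}\Tr\left(L-N^2(2\partial_t\tilde S+(\partial_z\tilde S)^2)\right)_- ,
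\end{equation}
where only the lowest $n$ eigenvalues are needed. We have $2\partial_t\tilde S+(\partial_z\tilde S)^2\le\pi^2\rho^2+2q+e_k$, with
\[
q=\Big(-\frac\lambda N(\partial_t\chi+u\,\partial_z\chi)+\frac{\lambda^2}{2N^2}(\partial_z\chi)^2\Big)1_{t\ge t_*}.
\]
The error $e_k$ has two parts. One is $2p_k-\pi^2\rho^2$, which is bounded and tends to $0$ uniformly in $z$ for each $t$. The other is supported away from $z=0$ and tends to $0$ in $L^2(dz\,dt)$ by \eqref{slack}. So $e_k$ disappears from the time integral of \eqref{growth} as $k\to\infty$ with $n$ fixed.

By Lemma \ref{lem:flow}, on the support of $q$ the principal root has $|y|^3\asymp H_*$. There $1/z$, $1/\rho$ and the first two $z$-derivatives of $\rho$ are at most $n^{Cb}$, and $r=\rho$. Since $\partial_tH+u\,\partial_zH=0$, we get
\[
|\partial_z^jq|\le n^{Cb}\frac{|\lambda|}{Nw^{1+j}}\qquad(j=0,1,2),
\]
on a set of width at most $n^{Cb}w$. In particular $|q|\ll\rho^2$. We repeat the proof of \eqref{trace} with $r^2+2q/\pi^2$ in place of $r^2$. The error terms grow by at most $n^{Cb}\int dt/w\le n^{C'b}$. The main term grows by
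\[
N^2\iint\left(\rho q+O(q^2/\rho)\right)\le n^{Cb}\lambda^2,
\]
because the part of $\iint\rho q$ that is linear in $\lambda$ vanishes.

Finally $Z\,\E e^{\lambda\mathcal O}\le\|v_1\|\,\|e^{-N\sum\tilde S(\cdot,1)}\Psi_W\|$. Lemma \ref{lem:szego} bounds $\|v_0\|$ and the last norm, the latter with an extra factor $e^{-nN\ell}$. Collecting terms, we obtain
\[
\log\left(Z\,\E e^{\lambda(\mathcal O-NH_*)}\right)\le\Gamma+Cn^{1/2}\log n+n^{Cb}\lambda^2 .
\]
By Lemma \ref{lem:lower}, $|\mathcal O-NH_*|\le n^{0.305}$ outside an event of probability $e^{-n^{0.6}}$. As $Nw(t_*)=2n^{0.305}$, this controls the counting function at time $t_*$.

For $t\in\{0,1\}$ and arbitrary $z$, take $\tilde S=S$ and put a step $\chi$ of width $1/n$ directly into Lemma \ref{lem:szego}. This gives the same bound.

\emph{Uniformity.} Take a union bound over levels, positions and times in a grid of mesh $n^{-10}$. Between two grid times, $H$ changes by $O(n^{-5})$ because of \eqref{biane}. For independent Bessel processes, the probability that one of them crosses a subinterval of $[1/n,1]$ of length $n^{-2}$ between two grid times is at most $e^{-n^6}$. Drop the non-intersection condition and use Cauchy--Schwarz, with $Z^{-1},\|\Psi_V\|,\|\Psi_W\|\le e^{Cn^2}$. This shows that the event is negligible for our paths too. \qed

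\section{Comparison of two models}\label{sec:compare}

For an admissible model put $\kappa=h(0)$ and $\varrho=(\kappa N)^{-1/3}$, and define
\[
\hat A(y)=\frac{A(\varrho y)}{\kappa\varrho^2},\qquad\hat h(y)=\frac{h(\varrho y)}\kappa,\qquad\hat\sigma=\frac\sigma{\varrho^2},\qquad\hat x_j=\frac{x_j}{\kappa\varrho^2}.
\]
Then $\hat A'(0)$ and $\hat\sigma$ are bounded. The coefficient of $y^k$, $k\ge3$, in $\hat A(y)$ and in $y^2\hat h(y)$ is at most $C^kn^{-(k-2)/3}$ in modulus.

\begin{proposition}\label{prop:compare}
Let $m$ be large and $R=m^{1/3-b}$. Consider two admissible models with sizes in $[m^{1-b},m]$. Suppose that $\varepsilon=\hat\sigma_1-\hat\sigma_2\ge m^{-b}$ and
\begin{equation}\label{match}
|\hat A_1-\hat A_2|+|y|^2|\hat h_1-\hat h_2|\le m^{-2b}\qquad\text{for }|y|\le m^{b/4}R .
\end{equation}
Then they can be coupled so that, with probability at least $1-1/m$, $\hat x_j^{(1)}\le\hat x_j^{(2)}$ for all $j\le\sqrt m$.
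\end{proposition}

\begin{proof}
\emph{Common units.} In each model, measure $y$ in units of $\varrho R$ and $x$ in units of $\kappa\varrho^2R^2$. This extends to the paths by time inversion. Namely, if $z(t)$ is a Bessel bridge from $x$ to $y$ and $c_0,c_1>0$, then
\[
(c_0(1-t)+c_1t)\,z\Big(\frac{c_1t}{c_0(1-t)+c_1t}\Big)
\]
is a Bessel bridge from $c_0x$ to $c_1y$, with variance multiplied by $c_0c_1$. This map respects the order of the paths and the form of \eqref{char} and \eqref{height}. In the new units, $R^3$ takes the place of $N$ in both models.

Fix a large constant $\Lambda$. On fixed annuli, both functions $\xi_i$ are now $-iy^2+o(1)$. By \eqref{xi} and \eqref{match},
\begin{equation}\label{diff}
R^2(\xi_1-\xi_2)(y)=-i\varepsilon(1+o(1))+O(|Ry|^{-2}),\qquad C/R\le|y|\le C\Lambda .
\end{equation}

\emph{Counting functions.} Interpolate linearly between $\xi_2$ and $\xi_1$, with $(z,t)$ fixed. In the derivative of the main term of \eqref{height}, everything cancels by \eqref{char} except $-\Im\int^y(\xi_1-\xi_2)$. For the principal root $\Re y\asymp|y|$. So \eqref{diff} gives $R^3(H_1-H_2)\ge c\varepsilon R$ for $c_*\le z\le\Lambda$ and all $t$. Here $c_*$ is a small constant, and $c>0$ does not depend on $\Lambda$.

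In the original units these heights are of order $R^3/n_i$, within the range of Proposition \ref{prop:rigid}. Also $\varepsilon R\ge m^{1/3-2b}\gg m^{0.31}$. Hence, whenever both models satisfy the conclusion of that proposition,
\begin{equation}\label{count}
\cN_1(z,t)\ge\cN_2(z,t)+c\varepsilon R,\qquad c_*\le z\le\Lambda,\quad0\le t\le1 .
\end{equation}
Let $K=\lfloor R^3\rfloor$. In both models the path $z_{K+1}$ stays in $[c_*,C_*]$, for a constant $C_*$ independent of $\Lambda$. So \eqref{count} gives
\begin{equation}\label{ceiling}
z^{(1)}_{K+1}(t)\le z^{(2)}_{K+1}(t),\qquad0\le t\le1 .
\end{equation}

\emph{Forces at the endpoints.} Given the paths with $j>K$, the starting points of the lowest $K$ paths feel the potential $Q(x)=R^3\cV(x)-\sum_{j>K}\log(x_j^2-x^2)$, with $\cV$ rescaled. For $0<x<x_{K+1}$, rigidity at $t=0$ and Cauchy's formula give
\[
Q'(x)=\sum_{j>K,\ x_j\le\Lambda}\frac{2x}{x_j^2-x^2}+\frac{R^3x}{2\pi i}\oint_{|s|=\Lambda}\frac{Y(s)}{s^2-x^2}\,ds+O(xm^{0.31}),
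\]
where we used that $Y$ is odd. By \eqref{count} and summation by parts, the sum for model 1 exceeds that for model 2 by at least $c'\varepsilon Rx$, with $c'>0$ independent of $\Lambda$. Indeed, the interval $[2C_*,3C_*]$ gives this amount and all other contributions are nonnegative. By \eqref{diff}, $|Y_1-Y_2|\le C\varepsilon R^{-2}$ on the circle. So the integral terms differ by at most $C\varepsilon Rx/\Lambda$. For large $\Lambda$ we conclude that
\begin{equation}\label{force}
Q_1'(x)\ge Q_2'(x),\qquad0<x<x^{(1)}_{K+1}.
\end{equation}
The same argument applies at $t=1$, with $X$ in place of $Y$.

\emph{Monotonicity.} Given the outer paths, the lowest $K$ paths are independent Bessel bridges restricted to be ordered and to lie below $z_{K+1}$. Their endpoints carry the weight
\[
\Delta(x^2)\Delta(y^2)\prod_{j\le K}(x_jy_j)^{\nu+1}I_\nu(R^3x_jy_j)\,e^{-Q(x_j)-\widetilde Q(y_j)},
\]
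where $\widetilde Q$ is the potential at $t=1$. Impose the order constraints only at finitely many times. The resulting density is log-supermodular. Indeed, the Bessel transition kernel is totally positive, $\Delta$ is log-supermodular on the chamber, and the constraints define a sublattice. By \eqref{ceiling} and \eqref{force}, the ratio of the first density to the second is nonincreasing. The FKG inequality \cite{KR} shows that the first law is stochastically smaller.

Now refine the set of times. Two independent copies of a diffusion that meet almost surely cross, so these laws converge to the two conditional laws. The stochastic order passes to the limit. It holds whenever the outer paths satisfy \eqref{ceiling} and \eqref{force} at both ends, which has probability at least $1-1/m$.
\end{proof}

\section{Proof of Theorem \ref{thm:triple}}\label{sec:proof}

\subsection{Models with a linear potential}\label{sec:linear}

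Let $V(x)=vx$. Then $M_1$ follows the one-matrix model with potential $U=\cW-y^2/2v$, and $\mu_1$ is its equilibrium measure. By \eqref{loop}, the two roots of $E(\cdot,y)$ are $X(y)$ and $y/v+G_1(y)$. Hence
\begin{equation}\label{lin}
-E/v=(x-A(y))^2-\left(G_1(y)-U'(y)/2\right)^2,\qquad A(y)=y/v+U'(y)/2 .
\end{equation}
Suppose that $\rho_1$ has a double zero at the origin and $\int s^{-2}d\mu_1=1/v$. From $x=Y/v+G_1(Y)$ we see that $Y(i\varepsilon)=iw$ with $\varepsilon=w^3\int s^{-2}(s^2+w^2)^{-1}d\mu_1$. So $Y(0)=0$, and \eqref{lin} shows that the pair is multicritical.

This applies to the limit of \eqref{DGZscaling}, where $\rho_1=y^2\sqrt{4-y^2}/2\pi$ and $\kappa=1$. Along \eqref{DGZscaling}, formula \eqref{lin} gives
\begin{align*}
A'(0)&=\frac{\alpha+\tau^2}{2\tau^2}=(2a_1+o(1))n^{-1/3},\\
\sigma&=\tfrac12(\alpha-\tau^2+2)(1+o(1))=\left(-\tfrac12(a_1^2+5a_2)+o(1)\right)n^{-2/3}.
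\end{align*}
So the hypotheses of Theorem \ref{thm:triple} hold with $\mathsf t=2a_1$ and $\mathsf s=\frac12(a_1^2-5a_2)$, in agreement with \eqref{DGZ}. Every $(\mathsf s,\mathsf t)$ is obtained in this way.

\begin{lemma}\label{lem:ref}
For every $J$ there is a multicritical pair with the following property. Let $A_*$ and $h_*$ be real polynomials of degree at most $J$, odd and even respectively, and let $(A_*,h_*,\sigma_*)$ be close to $(0,1,0)$. Then some nearby pair has $\sigma=\sigma_*$, $A=A_*+O(y^{J+1})$ and $h=h_*+O(y^{J+1})$.
\end{lemma}

\begin{proof}
Let $h(y)=g(y)\sqrt{d^2-y^2}$, where $d>0$ and $g$ is an even polynomial, positive on $\R$. On $[-d,d]$ put
\[
\pi\rho_1(y)=h(y)(y^2+\sigma)\quad(\sigma\ge0),\qquad\pi\rho_1(y)=h(y)|y|\sqrt{(y^2+2\sigma)_+}\quad(\sigma<0).
\]
If its mass is $1$, this is the equilibrium measure of an even polynomial $U$, since $g>0$ gives the variational inequalities. Here $U'$ is linear in $g$ and continuous in $\sigma$. By \eqref{lin}, $A'(0)$ can be adjusted with $v$. It remains to prescribe the mass, the Taylor coefficients of $h$, and those of $U'$ of degrees $3$ to $J$.

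For $\sigma=0$, the last are multiples of the finite parts of $\int h(s)s^{-2k}ds$, $k\ge1$. All these functionals of $g$ are linearly independent. Omit the mass, and consider their image of the cone of even polynomials positive on $[-d,d]$. We claim that it contains the point where $h(0)=1$ and the other coordinates vanish. If not, a nonzero combination of the functionals is nonnegative on the cone and nonpositive at that point. A nonnegative distribution is a measure. As $s^{-2k}$ is not integrable, the combination is a positive multiple of $h\mapsto h(0)$. This is a contradiction.

To make $g$ positive on all of $\R$, add a high even power of $y/d'$, with $d'$ slightly larger than $d$. Then restore the coordinates by a small correction of fixed degree. A rescaling $h(y)\mapsto h(\lambda y)$ makes the mass $1$. With $1/v=\int s^{-2}d\mu_1$ we have a multicritical pair. The linear independence persists for small $\sigma$, and the lemma follows.
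\end{proof}

Fix $J\ge3/b$. We call the pairs in Lemma \ref{lem:ref} \emph{reference pairs}. Admissibility now refers to three multicritical pairs: that of Theorem \ref{thm:triple}, that of Lemma \ref{lem:ref}, and the limit of \eqref{DGZscaling}.

\subsection{Convergence of the smallest singular values}

Take a sequence as in Theorem \ref{thm:triple}. It is admissible, and $(\hat A'(0),\hat\sigma)$ converges to a limit $(a,\varsigma)$ that depends only on $(\mathsf s,\mathsf t)$. For large $M$, let $\mathcal R_M(\varsigma')$ be a reference model of size $M$ with $\hat\sigma=\varsigma'$, in which $\hat A$ and $\hat h$ have Taylor polynomials $ay$ and $1$.

Fix $\varepsilon\in(0,1)$, then a large $M$, and let $n$ be much larger. Put $m_0=n$ and $m_{i+1}=\lceil m_i^{1-b}\rceil$, and stop at the first $m_i\le M$. Model $0$ is the given one. For $i\ge1$, model $i$ is a reference model of size $m_i$ with $\hat\sigma_i=\hat\sigma_{i-1}+m_{i-1}^{-b}$. Its Taylor polynomials of degree $J$ for $\hat A$ and $\hat h$ are
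\begin{itemize}
\item those of model $0$, if $m_{i-1}>n^{1/4}$;
\item $\hat A_0'(0)y$ and $1$, otherwise.
\end{itemize}
These models exist by Lemma \ref{lem:ref}, because the unscaled higher coefficients are $O((m_i/n)^{1/3})$.

Consecutive models satisfy \eqref{match} with $m=m_{i-1}$. Indeed, the Taylor remainders are $O(m^{2/3}m^{-5b(J-1)/12})$. At the one step where the Taylor polynomials change we have $m\le n^{1/4}$, and the change is $O(mn^{-1/3})=O(m^{-1/3})$. For large $M$ we have $\sum m_i^{-b}<\varepsilon/2$. Since $\hat A_0'(0)\to a$, the last model can also be compared with $\mathcal R_M(\varsigma+\varepsilon)$.

Apply Proposition \ref{prop:compare} along this chain, and along the chain in which $\hat\sigma_i$ decreases instead. For each fixed $k$, the vectors $(\hat x_1,\dots,\hat x_k)$ can then be coupled so that
\begin{equation}\label{sandwich}
\mathcal R_M(\varsigma+\varepsilon)\ \le\ \text{model }0\ \le\ \mathcal R_M(\varsigma-\varepsilon)
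\end{equation}
with probability $1-O(M^{-1/2})$. The outer models do not depend on $n$. So each $\hat x_j$ is tight in $(0,\infty)$.

The chain also controls the tail. In model $i$, Proposition \ref{prop:rigid} and \eqref{rhobound} give $\hat x_j\ge cj^{2/3}$ for $j\ge m_i^{1/3}$. This passes to model $0$ for $j\le m_{i-1}^{1/2}$, and these ranges overlap. So with probability $1-O(M^{-1/2})$,
\begin{equation}\label{tail}
\hat x_j\ge cj^{2/3}\qquad\text{for all }j\ge M .
\end{equation}

Put $\zeta_j=\gamma_nx_j^2=(2^{-4/3}+o(1))\hat x_j^2$. For the sequences \eqref{DGZscaling}, tightness and \eqref{DGZ} show that $(\zeta_1,\dots,\zeta_k)$ converges in law to the first $k$ points of the determinantal process with kernel $\Kcr$. Call this limit law $\mathcal P(a,\varsigma)$. It is locally tight in $\varsigma$ by \eqref{sandwich}. It is therefore continuous in $\varsigma$, because the kernel is.

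Now apply \eqref{sandwich} to the given sequence, and to the sequences \eqref{DGZscaling} with limits $(a,\varsigma\pm2\varepsilon)$. Let $n\to\infty$ and then $M\to\infty$. Every limit law for the given sequence lies stochastically between $\mathcal P(a,\varsigma+2\varepsilon)$ and $\mathcal P(a,\varsigma-2\varepsilon)$. Letting $\varepsilon\to0$, we conclude that $(\zeta_1,\dots,\zeta_k)$ converges in law to $\mathcal P(a,\varsigma)$.

\subsection{Convergence of the kernel}

Expand $I_\nu$ in \eqref{jpdf} and use the Cauchy--Binet formula. Since Schur polynomials have nonnegative coefficients, the density of the unordered $\zeta_j$ has the form
\begin{equation}\label{schur}
\Delta(\zeta)^2B(\zeta)\prod_j\zeta_j^\nu\,\omega(\zeta_j),\qquad\omega(\zeta)=e^{-n(V_n(\zeta/\gamma_n)-V_n(0))},
\end{equation}
where $B$ is an entire series with nonnegative coefficients. Also $\omega\to1$ locally uniformly.

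Let $\mathcal T=\sum_j(1+\zeta_j)^{-1}$. We claim that all exponential moments of $\mathcal T$ are bounded in $n$. Up to a constant factor, $\E\prod_j(1+\lambda/(1+\zeta_j))$ is the value at $-1-\lambda$ of an average characteristic polynomial, for the ensemble with weights divided by $1+\zeta$. By \eqref{schur} these weights form a Chebyshev system on $(0,\infty)$. The polynomial is orthogonal to them, so it has $n$ positive zeros $s_j$. Thus
\[
\E\prod_j\Big(1+\frac\lambda{1+\zeta_j}\Big)=\prod_j\Big(1+\frac\lambda{1+s_j}\Big).
\]
For $\lambda=-1/2$ the left side is at least $\E e^{-\mathcal T}$, which is bounded below by \eqref{tail}. Hence $\sum(1+s_j)^{-1}\le C$. For $\lambda>0$ we now get $\E(1+\lambda)^{\mathcal T}\le e^{C\lambda}$, which proves the claim.

Let $\widetilde K_n$ be the rescaled kernel and $l_i(u)=\prod_{j\ne i}(u-\zeta_j)/(\zeta_i-\zeta_j)$. By Andr\'eief's identity,
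\begin{equation}\label{lagrange}
\int\widetilde K_n(u,v)f(v)\,dv=\E\sum_if(\zeta_i)l_i(u).
\end{equation}
With $\zeta'=(\zeta_2,\dots,\zeta_n)$, this and \eqref{schur} give
\[
v^{-\nu}\widetilde K_n(u,v)=n\,\omega(v)\int\Delta(\zeta')^2B(v,\zeta')\prod_{j\ge2}(u-\zeta_j)(v-\zeta_j)\,\zeta_j^\nu\,\omega(\zeta_j)\,d\zeta' ,
\]
which is entire in $u$ and $v$. Let $|u|,|v|\le r$. Then $|B(v,\zeta')|\le B(s,\zeta')$ for $s\ge r$, and Jensen's inequality gives
\[
\prod_{j\ge2}(r+\zeta_j)^2\le\exp\Big(C\sum_{j\ge2}\frac1{1+\zeta_j}\Big)\,\frac1r\int_r^{2r}\prod_{j\ge2}(s-\zeta_j)^2\,ds .
\]
Therefore $|v^{-\nu}\widetilde K_n(u,v)|\le C\,\E[\mathcal Te^{C\mathcal T}]\le C'$, and these functions form a normal family. The same estimate bounds $\E\sum_{\zeta_i\le r}|l_i(u)|^2$.

Let $f$ be continuous with compact support in $(0,\infty)$. By the last bound and H\"older's inequality, $\sum_if(\zeta_i)l_i(u)$ is bounded in $L^{3/2}$. It converges in law by the previous subsection and \eqref{tail}, since the limit process has no multiple points. So \eqref{lagrange} has a limit that depends only on $\mathsf s$, $\mathsf t$ and $\nu$. The sequence \eqref{DGZscaling} identifies this limit through \eqref{DGZ}. By normality the kernels converge locally uniformly. This proves Theorem \ref{thm:triple}, and with it Theorem \ref{thm:main}. \qed

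\end{document}
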